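\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\ZC}{\mathbb C}
\newcommand{\ZT}{\mathbb T}
\newcommand{\ZD}{\mathbb D}
\newcommand{\cE}{\mathcal E}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Finite Rank Commutators of Block Toeplitz Operators\\
and a Conjecture of Curto, Hwang and Lee}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper identifies the block Toeplitz operators whose self--commutator has
finite rank, and computes from the symbol how many positive and how many
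negative eigenvalues that commutator has. For scalar symbols and positive
self--commutators, this is a theorem of Nakazi and Takahashi \cite{nt}.
Curto, Hwang and Lee \cite{chl} conjectured that it survives the passage to
matrix symbols. We prove their conjecture, and show that the positivity can
be dispensed with as well.

Write $\ZD$ for the unit disc, $\ZT$ for its boundary, and $H^2_n$ for the
Hardy space of $\ZC^n$--valued functions. The bounded $m\times n$ matrix
functions on $\ZT$ form the space $L^\infty_{m\times n}$, and the analytic ones
form $H^\infty_{m\times n}$. Let $P$ be the projection onto the nonnegative
frequencies, and $P_-=I-P$. The Toeplitz and Hankel operators with symbol $F$
are
\[
T_Ff:=P(Ff),\qquad H_Ff:=P_-(Ff),\qquad f\in H^2_n .
\]
Since $T_{\Phi\Psi}-T_\Phi T_\Psi=H_{\Phi^*}^*H_\Psi$, a commutator of two
Toeplitz operators is given by
\begin{equation}\label{e.comm}
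[T_\Phi,T_\Psi]=T_{\Phi\Psi-\Psi\Phi}+H_{\Psi^*}^*H_\Phi-H_{\Phi^*}^*H_\Psi .
\end{equation}
By a \emph{Blaschke--Potapov product} we always mean a finite one, that is, a
square rational matrix function $B$ which has no poles in $\overline\ZD$ and is
unitary on $\ZT$. Its degree, $\deg B$, is the degree of the Blaschke product
$\det B$.

The operator $T_\Phi$ is \emph{hyponormal} if $[T_\Phi^*,T_\Phi]\ge0$. Cowen
\cite{c}, for $n=1$, and Gu, Hendricks and Rutherford \cite{ghr}, for all $n$,
showed that this happens exactly when $\Phi$ is normal almost everywhere and
the set
\[
\cE(\Phi):=\{K\in H^\infty_{n\times n}\,:\,\norm K_\infty\le1,\
\Phi-K\Phi^*\in H^\infty_{n\times n}\}
\]
is not empty. The conjecture of \cite{chl} asserts that if $T_\Phi$ is
hyponormal and its self--commutator has finite rank $r$, then $\cE(\Phi)$
contains a Blaschke--Potapov product of degree $r$. Abhinand, Curto and Prasad
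\cite{acp} recently obtained partial results, and record the general case as
open. Our main result applies to every bounded symbol.

\begin{theorem}\label{t.main}
Let $\Phi\in L^\infty_{n\times n}$. The operator $[T_\Phi^*,T_\Phi]$ has finite
rank if and only if $\Phi$ is normal almost everywhere and there are
$n\times n$ Blaschke--Potapov products $B_+,B_-$ with
\[
B_-\Phi-B_+\Phi^*\in H^\infty_{n\times n}.
\]
In this case, let $p$ and $q$ be the numbers of positive and of negative
eigenvalues of $[T_\Phi^*,T_\Phi]$. Every such pair has $\deg B_+\ge p$ and
$\deg B_-\ge q$, and there is a pair with $\deg B_+=p$ and $\deg B_-=q$.
\end{theorem}

The case $q=0$ is the conjecture. Here we can also say how many solutions
there are.

\begin{corollary}\label{c.hypo}
Let $\Phi\in L^\infty_{n\times n}$, and let $T_\Phi$ be hyponormal with
self--commutator of finite rank $r$. Then $\cE(\Phi)$ contains a
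Blaschke--Potapov product of degree $r$, and none of smaller degree. Set
\[
\nu:=\dim\bigl\{e\in\ZC^n\,:\,P(\bar z\Phi^*e)\in\ran[T_\Phi^*,T_\Phi]\bigr\}.
\]
If $\nu=0$, then $\cE(\Phi)$ has no other element. If $\nu\ge1$, the products
of degree $r$ in $\cE(\Phi)$ are in one to one correspondence with the unitary
$\nu\times\nu$ matrices.
\end{corollary}

No factorization of the symbol is used, and so it does not matter whether its
entries are of bounded type. Instead, we compare the quadratic form of the
commutator at $f$ and at $zf$. This gives an isometry in a space of finite
dimension, which we extend to a unitary matrix and then turn into a transfer
function. That device is classical in interpolation theory; see Katsnelson,
Kheifets and Yuditskii \cite{kky}. The negative eigenvalues are carried to the
opposite side of the identity, as in the Potapov--Ginzburg transform
\cite{adrs}. The transfer function is then one of Agler's functions of two
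variables \cite{a}, evaluated at the points $(z,\bar z)$, and $B_\pm$ come from
a factorization of it of the kind introduced by Krein and Langer, for which see
again \cite{adrs}. What has to be shown is that no singularity falls on the
circle, and that the same $B_-$ removes both the poles of the transfer function
and those of an error term. The degrees are then winding numbers.

The proof applies to any difference $H_F^*H_F-H_G^*H_G$. As a result it also
determines the rank of the commutator of two unrelated Toeplitz operators.

\begin{corollary}\label{c.comm}
Let $\Phi,\Psi\in L^\infty_{n\times n}$, and let $r\ge0$ be an integer. Then
$[T_\Phi,T_\Psi]$ has rank at most $r$ if and only if $\Phi\Psi=\Psi\Phi$
almost everywhere and there are $2n\times2n$ Blaschke--Potapov products
$B_\pm$, of degree at most $r$, for which both
\[
(B_+-B_-)\begin{pmatrix}\Psi^*\\ \Phi^*\end{pmatrix}
\quad\text{and}\quad
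(B_++B_-)\begin{pmatrix}\Phi\\ -\Psi\end{pmatrix}
\]
are in $H^\infty_{2n\times n}$.
\end{corollary}

Commuting block Toeplitz operators, the case $r=0$, were described by Gu and
Zheng \cite{gz}. For scalar symbols, finite rank criteria are due to Axler,
Chang and Sarason \cite{acs} for semi--commutators, and to Ding and Zheng
\cite{dz} for commutators.

It is essential that $n$ be finite. Let $V$ be the unilateral shift on
$\ell^2$, and take the operator valued symbol $\Phi=zI+V^*+\bar zV$. Both
$\Phi^*\Phi$ and $\Phi\Phi^*$ have the coefficients $2I+VV^*$, $V+V^{*2}$ and
$V^*$ at $1$, $z$ and $z^2$, so $\Phi$ is normal. Also
$H_\Phi=VH_{\Phi^*}$, and hence $[T_\Phi^*,T_\Phi]=0$ by \eqref{e.comm}. Yet any
$K\in\cE(\Phi)$ has $K(0)=V$, and an analytic contraction which is an isometry
at the origin is constant. So $\cE(\Phi)=\{V\}$, and no element of it is
unitary on the circle.

Section 2 contains two computations, and explains the method when the
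commutator is positive. Theorem~\ref{t.main} and its corollaries are proved in
Section 3. The facts that we need about Blaschke--Potapov products are in the
appendix. Throughout, eigenvalues and zeros are counted with multiplicity,
$\abs{\,\cdot\,}$ is the Euclidean norm, and inner products are linear in the
first variable.

\section{Remarks on the positive case}

Fix $F,G\in L^\infty_{m\times n}$, and set
\[
D:=H_F^*H_F-H_G^*H_G .
\]
For the self--commutator, one takes $F=\Phi^*$ and $G=\Phi$. We start with two
computations which hold whatever the sign of $D$.

The first concerns multiplication of the symbol by a Blaschke--Potapov product
$B$. For any $K\in H^\infty_{m\times m}$ we have
\begin{equation}\label{e.module}
P_-(KH_Ff)=H_{KF}f .
\end{equation}
As $B$ is unitary on $\ZT$, it follows that
\begin{equation}\label{e.drop}
\norm{H_Ff}^2-\norm{H_{BF}f}^2=\norm{P(BH_Ff)}^2 .
\end{equation}
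The function $P(BH_Ff)$ is orthogonal to $BH^2_m$, because $H_Ff$ is orthogonal
to $H^2_m$. And $H^2_m\ominus BH^2_m$ has dimension $\deg B$; see the appendix.
Thus $H_F^*H_F-H_{BF}^*H_{BF}$ is a positive operator of rank at most $\deg B$.

The second concerns multiplication of $f$ by $z$. Define
$a,b:H^2_n\to\ZC^m$ by
\[
af:=\widehat{Ff}(-1),\qquad bf:=\widehat{Gf}(-1).
\]
Then
\begin{equation}\label{e.shift}
H_Ff=\sum_{k\ge0}a(z^kf)\,z^{-k-1},\qquad H_F(zf)=zH_Ff-af,
\end{equation}
and likewise for $G$ and $b$. In particular $\norm{H_F(z^kf)}\to0$ as
$k\to\infty$, and
\begin{equation}\label{e.basic}
\ip{Df}f-\ip{D(zf)}{zf}=\abs{af}^2-\abs{bf}^2 .
\end{equation}

Suppose now that $D\ge0$ has rank $r$, so that $\ip{Df}f=\abs{xf}^2$ for a
bounded map $x$ onto $\ZC^r$. Then \eqref{e.basic} says that
\[
(x(zf),af)\longmapsto(xf,bf)
\]
is an isometry between two subspaces of $\ZC^r\oplus\ZC^m$. The dimension
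being finite, it extends to a unitary matrix
$\bigl(\begin{smallmatrix}A&L\\C&E\end{smallmatrix}\bigr)$. Iterate the relation
$xf=Ax(zf)+Laf$, and note that $x(z^kf)\to0$. The outcome is
\[
bf=Eaf+\sum_{k\ge0}CA^kL\,a(z^{k+1}f).
\]
On the right are the Taylor coefficients of $K=E+zC(I-zA)^{-1}L$, and the sum
is $\widehat{KFf}(-1)$. This $K$ is the function that the conjecture calls for,
as we confirm in the next section.

When $D$ is indefinite, two things go wrong. Equality of indefinite lengths
does not make the map above well defined. And the matrix $A$ need not be a
contraction, so that the iteration may diverge. Accordingly, we shall
rearrange \eqref{e.basic} so that both sides are positive, and solve the
resulting equations on the circle.

\section{Proof of the main theorem}

Everything will follow from this statement about $D$.

\begin{proposition}\label{p.main}
Let $F,G\in L^\infty_{m\times n}$. Then $D$ has finite rank if and only if
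there are $m\times m$ Blaschke--Potapov products $B_\pm$ with
\begin{equation}\label{e.goal}
B_-G-B_+F\in H^\infty_{m\times n}.
\end{equation}
If $D$ has finite rank, with $p$ positive and $q$ negative eigenvalues, then
\eqref{e.goal} implies $\deg B_+\ge p$ and $\deg B_-\ge q$, and there is a pair
for which both are equalities.
\end{proposition}

To pass from here to Theorem~\ref{t.main}, observe that \eqref{e.comm} and
\eqref{e.shift} give
\[
\lim_{k\to\infty}\ip{[T_\Phi,T_\Psi]z^kf}{z^kg}=\ip{T_{\Phi\Psi-\Psi\Phi}f}g,
\qquad f,g\in H^2_n .
\]
Since $z^kf\to0$ weakly, the limit is zero when the commutator has finite rank.
Therefore
\begin{equation}\label{e.symbols}
[T_\Phi,T_\Psi]\ \text{has finite rank only if}\ \Phi\Psi=\Psi\Phi\
\text{almost everywhere.}
\end{equation}
So a self--commutator of finite rank requires a normal symbol. For a normal
symbol, \eqref{e.comm} shows that $[T_\Phi^*,T_\Phi]=D$, with $F=\Phi^*$ and
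$G=\Phi$. The theorem is then a case of the proposition.

\subsection{The Outline of the Proof}

Assume first that \eqref{e.goal} holds. Then $H_{B_+F}=H_{B_-G}$, and so
\[
D=\bigl(H_F^*H_F-H_{B_+F}^*H_{B_+F}\bigr)
 -\bigl(H_G^*H_G-H_{B_-G}^*H_{B_-G}\bigr)=:D_+-D_- .
\]
By \eqref{e.drop}, $D_\pm$ is positive, of rank at most $\deg B_\pm$. Hence $D$
has finite rank. A subspace on which $D$ is positive definite meets the kernel
of $D_+$ only in zero, so $p\le\deg B_+$. In the same way, $q\le\deg B_-$.

\medskip

For the converse, let $D$ have finite rank. The spectral theorem provides
bounded maps $x_+:H^2_n\to\ZC^p$ and $x_-:H^2_n\to\ZC^q$ such that
\[
\ip{Df}f=\abs{x_+f}^2-\abs{x_-f}^2,
\]
and $f\mapsto(x_+f,x_-f)$ is onto $\ZC^{p+q}$. We write \eqref{e.basic} as
\[
\abs{x_+(zf)}^2+\abs{x_-f}^2+\abs{af}^2
=\abs{x_+f}^2+\abs{x_-(zf)}^2+\abs{bf}^2 .
\]
Both sides are now squares of Euclidean norms on $\ZC^{p+q}\oplus\ZC^m$. So
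there is a unitary matrix $U$ on this space with
\begin{equation}\label{e.U}
U\bigl(x_+(zf),\,x_-f,\,af\bigr)=\bigl(x_+f,\,x_-(zf),\,bf\bigr),
\qquad f\in H^2_n .
\end{equation}
Fix one such matrix, and write it in blocks as
$U=\bigl(\begin{smallmatrix}A&L\\C&E\end{smallmatrix}\bigr)$, with $A$ acting on
$\ZC^{p+q}$ and $E$ on $\ZC^m$. Define
\begin{gather*}
Z_+:=\diag(zI_p,I_q),\qquad Z_-:=\diag(I_p,zI_q),\\
\Delta:=Z_--Z_+A,\qquad K:=E+C\Delta^{-1}Z_+L .
\end{gather*}
We will prove three facts about these functions.
\begin{itemize}
\item[(i)] The polynomial $\det\Delta$ has no zeros on $\ZT$, and has exactly
$q$ zeros in $\ZD$.
\item[(ii)] The function $K$ is unitary on $\ZT$, and $\det K$ has winding
number $p-q$.
\item[(iii)] For every polynomial $f\in H^2_n$, we have on $\ZT$
\[
H_Gf=KH_Ff+C\Delta^{-1}c_f,\qquad c_f:=(-x_+f,\,x_-f)\in\ZC^{p+q}.
\]
\end{itemize}

Granting these, the proof is finished as follows. By (i) and
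Lemma~\ref{l.poles}, there is a Blaschke--Potapov product $B_-$ of degree $q$
such that $R:=B_-C\Delta^{-1}$ has no poles in $\overline\ZD$. Put
\[
B_+:=B_-K=B_-E+RZ_+L .
\]
This function is rational, has no poles in $\overline\ZD$, and is unitary on
$\ZT$ by (ii). It is thus a Blaschke--Potapov product. Its degree is the
winding number of its determinant, which is $q+(p-q)=p$. Now multiply (iii) by
$B_-$ and apply $P_-$. The term $Rc_f$ is analytic and drops out. By
\eqref{e.module}, what remains is
\[
H_{B_-G}f=H_{B_+F}f .
\]
Taking $f$ to be an arbitrary constant vector, we obtain \eqref{e.goal}.

\subsection{The Proofs of (i), (ii) and (iii)}

On the circle, $Z:=Z_-^{-1}Z_+=\diag(zI_p,\bar zI_q)$ is a unitary matrix, and
$\Delta=Z_-(I-ZA)$. Set
\[
d(z):=\det(I-ZA)=\det(I-AZ),\qquad z\in\ZT,
\]
so that $\det\Delta=z^qd$. If $p=q=0$, empty determinants are understood to
be $1$.

\subsubsection{The zeros of the denominator}

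Suppose that $d(\lambda)=0$ at some $\lambda\in\ZT$. The adjoint of
$I-AZ(\lambda)$ then has a kernel, so there is a nonzero
$u=(u_+,u_-)\in\ZC^p\oplus\ZC^q$ with
\[
A^*u=Z(\lambda)u=(\lambda u_+,\bar\lambda u_-).
\]
The vector $U^*(u,0)=(A^*u,L^*u)$ has length $\abs u=\abs{A^*u}$, and so
$L^*u=0$. The inner product of \eqref{e.U} with $(u,0)$ therefore reads
\[
\bar\lambda\ip{x_+(zf)}{u_+}+\lambda\ip{x_-f}{u_-}
=\ip{x_+f}{u_+}+\ip{x_-(zf)}{u_-}.
\]
In terms of the bounded linear functional
\[
\ell(f):=\ip{x_+f}{u_+}-\lambda\ip{x_-f}{u_-},
\]
this says that $\ell(f)=\bar\lambda\,\ell(zf)$. Hence
$\abs{\ell(f)}=\abs{\ell(z^kf)}$ for all $k$. But $z^kf\to0$ weakly, and so
$\ell=0$. As $(x_+,x_-)$ is onto, we get $u=0$, a contradiction.

Thus $d$ has no zeros on $\ZT$. Neither has $\det(I-tAZ)$ for $0\le t<1$,
because $A$ is a contraction. This homotopy shows that
\begin{equation}\label{e.wind}
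d\ \text{has winding number zero.}
\end{equation}
So $\det\Delta$ has winding number $q$, and (i) follows from the argument
principle.

\subsubsection{The transfer function}

On $\ZT$ we have $\Delta^{-1}Z_+=(I-ZA)^{-1}Z=Z(I-AZ)^{-1}$, whence
\[
K=E+CZ(I-AZ)^{-1}L .
\]
Given $e\in\ZC^m$, put $\eta=(I-AZ)^{-1}Le$. Then $U(Z\eta,e)=(\eta,Ke)$. Since
$U$ and $Z$ are unitary, $\abs{Ke}=\abs e$. So $K$ is unitary on $\ZT$.

To find its determinant, consider the matrix
\[
M:=\begin{pmatrix}I-AZ&L\\-CZ&E\end{pmatrix}
=\begin{pmatrix}I&0\\0&0\end{pmatrix}+U\begin{pmatrix}-Z&0\\0&I\end{pmatrix}.
\]
The Schur complement of its upper left block is $K$, so $\det M=d\det K$. On
the other hand,
\[
U^*M=\begin{pmatrix}A^*-Z&0\\L^*&I\end{pmatrix},
\qquad A^*-Z=-Z(I-AZ)^* .
\]
It follows that
\[
\det K=(-1)^{p+q}\,(\det U)\,z^{p-q}\,\overline d/d\qquad\text{on }\ZT .
\]
By \eqref{e.wind}, the winding number is $p-q$. This is (ii).

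\subsubsection{The error term}

Let $f$ be a polynomial, and put
\[
\xi_\pm:=\sum_{k\ge0}x_\pm(z^kf)\,z^{-k-1}.
\]
These series converge in $L^2$. Indeed, a coordinate of $x_\pm(z^kf)$ has the
form $\ip{z^kf}h$ with a fixed $h\in H^2_n$, and these numbers are Fourier
coefficients of the square integrable function $h^*f$.

Apply \eqref{e.U} to $z^kf$, multiply by $z^{-k-1}$, and sum over $k\ge0$. In
view of \eqref{e.shift}, the result is
\[
U(y,H_Ff)=(y',H_Gf),
\]
where
\[
y:=(z\xi_+-x_+f,\ \xi_-),\qquad y':=(\xi_+,\ z\xi_--x_-f).
\]
From these definitions, $Z_-y-Z_+y'=c_f$. The first row of $U$ gives
$y'=Ay+LH_Ff$, and so
\[
\Delta y=Z_+LH_Ff+c_f .
\]
By (i), we can solve for $y$ on $\ZT$. The second row of $U$ now gives
\[
H_Gf=Cy+EH_Ff=KH_Ff+C\Delta^{-1}c_f ,
\]
which is (iii). Proposition~\ref{p.main} and Theorem~\ref{t.main} are proved.

\subsection{The Two Corollaries}

\begin{proof}[Proof of Corollary~\ref{c.hypo}]
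We have $F=\Phi^*$, $G=\Phi$, $m=n$, $p=r$ and $q=0$. Write $x=x_+$, so that
$D=x^*x$, and set
\[
\alpha f:=(x(zf),af),\qquad \beta f:=(xf,bf).
\]
Call a unitary matrix $U$ on $\ZC^r\oplus\ZC^n$ \emph{admissible} if
$U\alpha=\beta$. This is \eqref{e.U}. For an admissible $U$, the matrix
$\Delta=I-zA$ is invertible on $\overline\ZD$ by (i), so we may take $B_-=I$.
Therefore
\[
K_U:=E+zC(I-zA)^{-1}L
\]
is a Blaschke--Potapov product of degree $r$ in $\cE(\Phi)$. By
Theorem~\ref{t.main}, there is none of smaller degree. From (iii) we also get
\begin{equation}\label{e.state}
P(K_UH_Ff)=C(I-zA)^{-1}xf,
\end{equation}
first for polynomials and then, by continuity, for all $f$.

Let us count the admissible matrices. A vector $(u,e)$ is orthogonal to the
range of $\beta$ exactly when $x^*u+b^*e=0$. Here $x^*$ is one to one, its range
is that of $D$, and $b^*e=P(\bar z\Phi^*e)$. So the range of $\beta$ has
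codimension $\nu$, and so has the range of $\alpha$. An admissible $U$ is
determined by an arbitrary unitary map between the two orthogonal complements.

Now let $K$ be any element of $\cE(\Phi)$. By \eqref{e.module},
$P_-(KH_Ff)=H_Gf$. Hence
\[
\norm{P(KH_Ff)}^2=\norm{KH_Ff}^2-\norm{H_Gf}^2\le\abs{xf}^2,
\]
with equality if $K$ is unitary on $\ZT$. We can therefore define a linear map
$\omega:\ZC^r\to H^2_n$ by $\omega(xf)=P(KH_Ff)$. That is,
\[
KH_Ff=H_Gf+\omega(xf).
\]
Write this identity for $zf$ as well, and use \eqref{e.shift}. One finds that
\[
\omega(x(zf))+Kaf=z\,\omega(xf)+bf .
\]
In other words $W_1\alpha=W_2\beta$, where $W_1,W_2:\ZC^r\oplus\ZC^n\to H^2_n$
are the maps
\[
W_1(u,e):=\omega u+Ke,\qquad W_2(u,e):=z\,\omega u+e .
\]
For an admissible $U$, we claim that
\begin{equation}\label{e.iff}
K=K_U\quad\text{if and only if}\quad W_1=W_2U .
\end{equation}
The equation on the right amounts to $\omega=z\omega A+C$ and $K=z\omega L+E$.
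These give $\omega=C(I-zA)^{-1}$ and $K=K_U$. Conversely, if $K=K_U$, then
$\omega=C(I-zA)^{-1}$ by \eqref{e.state}, and both equations hold.

If $\nu=0$, there is just one admissible $U$, and $\alpha$ is onto. So
$W_1=W_2U$, and $K=K_U$. Thus $\cE(\Phi)$ has a single element.

For any $\nu$, suppose that $K$ is a Blaschke--Potapov product of degree $r$.
Then $\omega$ is an isometry into $\mathcal K:=H^2_n\ominus KH^2_n$, and it is
onto because $\dim\mathcal K=r$. Since
\[
\mathcal K\oplus K\ZC^n=H^2_n\ominus zKH^2_n=z\mathcal K\oplus\ZC^n,
\]
the maps $W_1$ and $W_2$ are isometries with a common range. So there is
exactly one matrix $U$ with $W_1=W_2U$. It is unitary, and it is admissible
because $W_1\alpha=W_2\beta$. By \eqref{e.iff}, $U\mapsto K_U$ is a bijection
from the admissible matrices onto the products of degree $r$ in $\cE(\Phi)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.comm}]
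By \eqref{e.symbols}, we may assume that $\Phi$ and $\Psi$ commute. Let
\[
X:=\begin{pmatrix}\Psi^*\\ \Phi^*\end{pmatrix},\qquad
Y:=\begin{pmatrix}\Phi\\ -\Psi\end{pmatrix}.
\]
Then \eqref{e.comm} says that $Q:=[T_\Phi,T_\Psi]=H_X^*H_Y$. Take for $F$ and
$G$ the $2n\times2n$ functions $(X\ \ Y)$ and $(X\ \ {-Y})$. On
$H^2_n\oplus H^2_n$,
\[
D=2\begin{pmatrix}0&Q\\Q^*&0\end{pmatrix}.
\]
This operator has finite rank exactly when $Q$ has. Its nonzero eigenvalues are
then the numbers $\pm2s$, with $s$ a nonzero singular value of $Q$, so that $p$
and $q$ both equal the rank of $Q$. Finally,
\[
B_+F-B_-G=\bigl((B_+-B_-)X\ \ \ (B_++B_-)Y\bigr).
\]
The corollary follows from Proposition~\ref{p.main}.
\end{proof}

\appendix

\section{A Remark on Blaschke--Potapov Products}

The material here goes back to Potapov \cite{p}. We include it because the main
argument needs the exact degrees. Call a matrix function \emph{regular} if it
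is rational and has no poles in $\overline\ZD$. For $\lambda\in\ZD$ and a unit
vector $u$, set
\[
\theta_\lambda(z):=\frac{z-\lambda}{1-\bar\lambda z},\qquad
\Theta_{\lambda,u}:=I+(\theta_\lambda-1)uu^* .
\]
This is a Blaschke--Potapov product with determinant $\theta_\lambda$, and its
inverse is $I+(\theta_\lambda^{-1}-1)uu^*$. Consequently,
\begin{equation}\label{e.divide}
\text{if $N$ is regular and $N(\lambda)u=0$, then $N\Theta_{\lambda,u}^{-1}$ is
regular.}
\end{equation}

Let $B$ be a Blaschke--Potapov product of degree $k$. After $k$ applications of
\eqref{e.divide}, we arrive at a product of degree zero. That function and its
inverse are both contractive in $\ZD$, so it is a constant unitary matrix. Thus
$B$ is a unitary matrix times $k$ factors $\Theta_{\lambda,u}$. Multiplication
by one such factor is an isometry of $H^2_m$ onto the subspace
$\{g:\ip{g(\lambda)}u=0\}$, which has codimension one. Hence
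$H^2_m\ominus BH^2_m$ has dimension $k$, as was used in Section 2.

The other fact we used is the following.

\begin{lemma}\label{l.poles}
Let $\Delta$ and $C$ be regular, of sizes $s\times s$ and $m\times s$. Suppose
that $\det\Delta$ has no zeros on $\ZT$, and has $q$ zeros in $\ZD$. Then there
is an $m\times m$ Blaschke--Potapov product $B$ of degree $q$ such that
$BC\Delta^{-1}$ is regular.
\end{lemma}

\begin{proof}
We induct on $q$. If $q=0$, take $B=I$. Otherwise there are $\lambda\in\ZD$ and
a unit vector $u$ with $\Delta(\lambda)u=0$. Choose a unit vector $v\in\ZC^m$ of
which $C(\lambda)u$ is a multiple. Then
$\Theta_{\lambda,v}(\lambda)C(\lambda)u=0$. By \eqref{e.divide}, both of
\[
\Delta_1:=\Delta\Theta_{\lambda,u}^{-1},\qquad
C_1:=\Theta_{\lambda,v}\,C\,\Theta_{\lambda,u}^{-1}
\]
are regular. The determinant of $\Delta_1$ has $q-1$ zeros in $\ZD$, and none on
$\ZT$. So there is a product $B_1$ of degree $q-1$ for which
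\[
B_1C_1\Delta_1^{-1}=B_1\Theta_{\lambda,v}\,C\Delta^{-1}
\]
is regular. We take $B=B_1\Theta_{\lambda,v}$.
\end{proof}

\end{document}
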